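\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\CKM}{\textsc{CKM}}

\title{A greedy proof of constant factor FPT approximation\\ for capacitated $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capacitated $k$-median has a $(7+\eps)$-approximation algorithm that runs in time $(k/\eps)^{O(k)}n^{O(1)}$ and violates neither the capacities nor the number of facilities. We give a short elementary proof of this theorem of Adamczyk, Byrka, Marcinkowski, Meesum and W{\l}odarczyk. A greedy rule discards all but $O(k^3/\eps^2)$ facilities, and we try every way of opening at most $k$ of those that remain. The only outside tool is minimum cost bipartite matching. The algorithm is deterministic, allows arbitrary hard capacities, and achieves ratio $3+\eps$, which was previously obtained by randomized methods.
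\end{abstract}

\section{Introduction}

Capacitated clustering is one of the areas where allowing FPT time has changed what can be approximated. No constant ratio is known for \textsc{Capacitated $k$-Median} in polynomial time, but Adamczyk et al.~\cite{ABMMW} obtained ratio $7+\eps$ in time $(k/\eps)^{O(k)}n^{O(1)}$. Their proof and the later ones begin by summarizing the clients with an auxiliary clustering, a coreset or a random sample. They then guess where the optimal facilities lie relative to this summary.

In this work we show that the summary can be dispensed with. We obtain a deterministic $(3+\eps)$-approximation within the same time bound by filtering the facilities directly.

A substitute for an optimal facility has to be both close to it and large enough. The idea is that a single ordering takes care of both requirements. Fix a budget $B$ and rank the facilities by the number $t$ of clients they can serve within their capacity at total cost at most $B$. Give each facility a ball of radius slightly above $B/t$. A facility ranked above $f$ then has enough capacity for any set of clients that $f$ can serve within the budget, and its ball is no larger than that of $f$. So it is a good substitute for $f$ whenever the two balls meet. We discard every facility that already has $k$ substitutes, and a double counting argument shows that few facilities survive.

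\subsection{Problem overview and previous work}

An instance of \textsc{Capacitated $k$-Median} (\CKM) consists of clients $C$, facilities $F$ with capacities $u_f\in\mathbb{Z}_{\ge0}$, a metric $d$ on $F\cup C$, and an integer $k\ge 1$. We have to open at most $k$ distinct facilities and map each client $c$ to an open facility $\phi(c)$, so that no facility $f$ receives more than $u_f$ clients. The cost to be minimized is $\sum_{c\in C}d(c,\phi(c))$. The instance is \emph{uniform} if all capacities are equal. We write $n=|F|+|C|$.

\paragraph{Approximability of \CKM}
The best ratio known in polynomial time is $O(\log k)$, by a folklore tree embedding argument written out in~\cite{ABMMW}. Constant ratios are possible if either the capacities or the number of facilities may be exceeded by a factor of $1+\eps$. See Demirci and Li~\cite{DL16}, and Dai and Li~\cite{DL26} for a recent treatment of both cases.

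\subsection{Parameterized complexity}

An algorithm runs in FPT time if its running time is a polynomial in the input size multiplied by a computable function of $k$. Solving $k$-median exactly is $\mathsf{W}[2]$-hard even without capacities~\cite{ABMMW}, and under Gap-ETH no constant ratio below $1+2/e$ can be achieved in FPT time~\cite{CGKLL}.

\paragraph{Parameterized approximation}
The proof in~\cite{ABMMW} starts from the bicriteria algorithm of Lin and Vitter~\cite{LV}, which opens $O(k\log n/\eps)$ centers. It embeds the instance into a metric built around these centers, changes the metric again by rounding distances geometrically, and enumerates configurations. A last argument absorbs a factor $(\log n)^{O(k)}$ into the running time.

Cohen-Addad and Li~\cite{CL} improved the ratio to $3+\eps$. They construct a coreset by random sampling, guess leaders and radii in it, and use color coding to keep the open facilities distinct. Feng et al.~\cite{FZHXW} and Goyal, Jaiswal and Kumar~\cite{GJK} gave frameworks based on sampling clients. The latter attaches capacities to clusters, and so covers the uniform case of \CKM. Dai, Li and Peng~\cite{DLP} obtained ratio $3+\eps$ for every monotone symmetric norm of the connection costs, by combining LP rounding, sampling, guessing and color coding. Thus the ratio $3+\eps$ is not new. Our contribution is a proof that needs no auxiliary solution, no change of metric, no sampling and no color coding.

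\paragraph{Origins of the ideas}
Our greedy rule is modeled on the algorithm of Mettu and Plaxton~\cite{MP} for uncapacitated facility location. That algorithm scans the facilities by increasing radius and rejects one if an accepted facility lies within twice its radius. Charging to a client its distance from the boundary of a ball also comes from that line of work. We use different radii, derived from a common budget and the capacities, and we reject only when $k$ accepted facilities are near. Ranking facilities by how many clients they can serve is akin to the choice of dense balls for capacitated sum of radii~\cite{FG}. Keeping $k$ alternatives to avoid collisions is a standard device, used for instance in~\cite{GJK}. Exchanging an optimal facility for a nearby one of sufficient capacity is the basic step of~\cite{ABMMW,CL}, and we guess the longest optimal connection as in~\cite{ABMMW}.

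\subsection{Organization of the paper}

Section~\ref{sec:lists} defines the greedy rule and proves its two properties. Section~\ref{sec:main} deduces the main result, Theorem~\ref{thm:main}.

\section{Shortlists}\label{sec:lists}

We assume that $C\neq\emptyset$ and that the instance is feasible, which can be tested by adding up the $k$ largest capacities. For the analysis, fix an optimal mapping $\phi^*$. Let $\OPT$ be its cost and let $F^*=\phi^*(C)$, so that $|F^*|\le k$. For $A\subseteq C$ and $f\in F$ put
\[
\cost(A,f)=\sum_{c\in A}d(c,f).
\]

\begin{definition}\label{def:list}
Fix a \emph{budget} $B\ge0$ and a \emph{slack} $\lambda\ge0$. For each facility $f$, let $N_f$ be a largest set of clients with $|N_f|\le u_f$ and $\cost(N_f,f)\le B$, and let $t_f=|N_f|$. Ignore the facilities with $t_f=0$, and give each of the others the radius
\[
r_f=\frac{B+\lambda}{t_f}.
\]
Scan these facilities in order of non-increasing $t_f$. Accept $f$ unless at least $k$ previously accepted facilities lie within distance $2r_f$ of it. The \emph{shortlist} $L(B,\lambda)$ is the set of accepted facilities.
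\end{definition}

The set $N_f$ can be found by taking clients in order of distance from $f$, so the shortlist is computable in polynomial time. We first check that a facility left out of it can be replaced.

\begin{lem}[Substitutes]\label{lem:sub}
Let $f\in F\setminus L(B,\lambda)$, and let $A\subseteq C$ satisfy $1\le|A|\le u_f$ and $\cost(A,f)\le B$. Then there are $k$ distinct facilities $g\in L(B,\lambda)$ with
\[
u_g\ge|A|\qquad\text{and}\qquad\cost(A,g)\le 3B+2\lambda .
\]
\end{lem}

\begin{proof}
We have $t_f\ge|A|\ge1$, so $f$ was scanned and rejected. Hence $k$ facilities accepted before $f$ lie within distance $2r_f$ of it. Each such $g$ satisfies $u_g\ge t_g\ge t_f\ge|A|$, and by the triangle inequality
\[
\cost(A,g)\le\cost(A,f)+|A|\cdot 2r_f\le B+2(B+\lambda).\qedhere
\]
\end{proof}

The slack is what keeps the list short. It ensures that each accepted facility is either close to an optimal facility or surrounded by clients that together pay more than $\lambda$ in the optimum.

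\begin{lem}[Size]\label{lem:size}
If $\OPT\le q\lambda$ for a positive integer $q$, then $|L(B,\lambda)|\le k^2+kq$.
\end{lem}

\begin{proof}
For each accepted $f$ let $\ball(f)=\{x\in F\cup C: d(x,f)\le r_f\}$. \emph{Every point lies in at most $k$ of these balls.} Indeed, suppose that the balls of $k+1$ accepted facilities share a point, and let $f$ be the one scanned last. Radii do not decrease during the scan, so the other $k$ lie within distance $2r_f$ of $f$, and $f$ would have been rejected.

In particular, at most $k^2$ of the balls meet $F^*$. Consider an accepted $f$ whose ball misses $F^*$. Every client $c$ has $d(f,\phi^*(c))>r_f$, and hence $d(c,\phi^*(c))>r_f-d(c,f)$. Therefore
\begin{equation}\label{eq:pay}
\sum_{c\in C\cap\ball(f)}d(c,\phi^*(c))
\;>\sum_{c\in C\cap\ball(f)}\bigl(r_f-d(c,f)\bigr)
\;\ge\sum_{c\in N_f}\bigl(r_f-d(c,f)\bigr)
\;\ge\; t_fr_f-B\;=\;\lambda .
\end{equation}
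The first inequality is strict because the sum is nonempty: some client of $N_f$ is within distance $B/t_f\le r_f$ of $f$. The second holds because the clients in the ball are exactly those with $r_f-d(c,f)\ge0$.

If $kq$ of the balls missed $F^*$, then summing~\eqref{eq:pay} over them would count each client at most $k$ times. This would give $k\cdot\OPT>kq\lambda$, contrary to the assumption.
\end{proof}

\section{Constant factor approximation}\label{sec:main}

Different facilities of $F^*$ may need different budgets, so the algorithm takes the union of the shortlists over a grid of budgets. It evaluates subsets of this union by the following standard subroutine.

\subsection{Optimal mapping subroutine}\label{sec:map}

Given $S\subseteq F$, make $\min(u_f,|C|)$ copies of each $f\in S$, and join each client $c$ to every copy of $f$ by an edge of cost $d(c,f)$. A cheapest mapping $C\to S$ that respects the capacities corresponds to a minimum cost matching that covers $C$ in this bipartite graph. The Hungarian method~\cite{Kuhn} finds such a matching, or reports that none exists, in polynomial time.

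\subsection{Non-uniform case}

\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$, \CKM{} with arbitrary capacities has a deterministic $(3+\eps)$-approximation algorithm, and in particular a $(7+\eps)$-approximation algorithm, with running time $(k/\eps)^{O(k)}n^{O(1)}$.
\end{thm}

\begin{proof}
Let $q=\lceil 10k/\eps\rceil$. For every number $G=j\cdot d(c,f)$, where $j\in\{1,\dots,n\}$, $c\in C$ and $f\in F$, do the following.
\begin{enumerate}
\item Put $\lambda=G/q$ and compute $K=\bigcup_{i=1}^{q}L(i\lambda,\lambda)$.
\item If $|K|\le q(k^2+kq)$, run the subroutine of Section~\ref{sec:map} on every $S\subseteq K$ with $|S|\le k$.
\end{enumerate}
Return the cheapest solution found. There are at most $n^3$ values of $G$. For each of them we compute $q$ shortlists and examine at most $\bigl(O(k^3/\eps^2)\bigr)^k$ subsets, which gives the running time.

Let $D$ be the length of the longest connection in $\phi^*$. Since $D\le\OPT\le nD$, one of the values $G=jD$ satisfies $\OPT\le G\le 2\,\OPT$. Consider this iteration. As $\OPT\le q\lambda$, Lemma~\ref{lem:size} shows that the test in Step~2 is passed. It remains to exhibit a good solution inside $K$.

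For $f\in F^*$ let $C_f$ be the set of clients that $\phi^*$ maps to $f$. Since $\cost(C_f,f)\le q\lambda$, there is a budget $B_f\in\{\lambda,2\lambda,\dots,q\lambda\}$ with
\[
\cost(C_f,f)\le B_f\le\cost(C_f,f)+\lambda .
\]
We choose distinct facilities $g_f\in K$, one for each $f\in F^*$, such that $u_{g_f}\ge|C_f|$ and $\cost(C_f,g_f)\le3B_f+2\lambda$. First set $g_f=f$ for all $f\in F^*\cap K$. Then treat the remaining $f\in F^*$ one at a time. Such an $f$ is not in $L(B_f,\lambda)$, so Lemma~\ref{lem:sub} with $A=C_f$ offers $k$ suitable facilities in $K$, and at most $k-1$ of them are already taken.

Mapping each $C_f$ to $g_f$ opens at most $k$ facilities, all in $K$, and respects the capacities. The cost is at most
\[
\sum_{f\in F^*}(3B_f+2\lambda)\;\le\;3\,\OPT+5k\lambda\;\le\;3\,\OPT+\frac{10k}{q}\,\OPT\;\le\;(3+\eps)\,\OPT .
\]
Step~2 examines $S=\{g_f:f\in F^*\}$ and finds a mapping that is at least as cheap.
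\end{proof}

\section{Conclusions and open problems}

The proof rests on two properties of one greedy scan: a rejected facility has $k$ substitutes, and the balls of the accepted facilities cover no point more than $k$ times. The factor $3$ comes entirely from the triangle inequality in Lemma~\ref{lem:sub}. We do not know whether a ratio below $3$ can be achieved for \CKM{} in FPT time.

Apart from the enumeration of subsets of $K$, the algorithm takes time polynomial in $n$, $k$ and $1/\eps$. That enumeration could be replaced by any approximation algorithm run on the facility set $K$. Consequently, to settle whether \CKM{} has a constant factor approximation in polynomial time, it is enough to consider instances with $O(k^3)$ facilities.

\end{document}
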